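\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[numbers]{natbib}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\K}{\mathcal{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\rev}[1]{\overline{#1}}

\title{Double Fairness for Two Agents by Sorting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the division of indivisible items between two agents when each agent's bundle is judged by two monotone valuations, her own and the allocator's. Bu, Li, Liu, Song, and Tao proved that some allocation is envy-free up to one good for all four valuations, that is, \emph{doubly EF-$1$}. Their proof bounds a chromatic number through the connectivity of a neighborhood complex, and a recent strengthening by Alipour and Jafari also analyzes the homology of such a complex.

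We give a short elementary proof that relies on no outside result. We place the items on a line and show, by comparing two ways of sorting a reversed list, that some ordering can be cut once to give a doubly EF-$1$ allocation. The proof also yields a polynomial-time algorithm in the value-query model.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A basic goal in fair division is to allocate items so that no agent envies another. With indivisible items this can be impossible, and the usual relaxation is \emph{envy-freeness up to one good} (EF-$1$), which is attainable for all monotone valuations~\citep{Lipton}. Often the owner of the items has an opinion too. A parent dividing an estate between two children, for instance, may have her own view of what each bundle is worth to each child. \citet{Bu} modeled this by giving the allocator one valuation per agent, and called an allocation \emph{doubly EF-$1$} if it is EF-$1$ both for the agents' valuations and for the allocator's. The same problem arises when items are divided among couples.

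Their main existence theorem \citep[Theorem~3.1]{Bu} says that two agents always have a doubly EF-$1$ allocation, for arbitrary monotone valuations. The proof forms a graph $\Gamma(m)$ on the bundles of $m$ items, in which each valuation rules out an independent set. It then shows that $\Gamma(m)$ is not $4$-colorable, by deforming the $2$-skeleton of its neighborhood complex in three phases and applying Lov\'asz's bound~\citep{Lovasz}. The statement itself concerns only four set functions, which leads us to ask: \emph{does it have a direct, elementary proof?}

\subsection{Our Results}

We prove the theorem in full (Theorem~\ref{thm:main}), using only monotonicity and an induction on the number of inversions of a permutation. The proof occupies Sect.~\ref{sec:main}. Table~\ref{tab:compare} compares it with earlier proofs.

\begin{table}[h]
\centering
\small
\renewcommand{\arraystretch}{1.2}
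\begin{tabular}{ll||lc}
\hline
\textbf{proof} & \textbf{valuations} & \textbf{main tools} & \textbf{poly}\\
\hline
\citep{Bu} & additive & pairing of items, an odd cycle & yes\\
\citep{GY} & additive & rounding a linear program & yes\\
\citep{Bu} & monotone & $2$-connectivity, Lov\'asz's bound & ---\\
\citep{AJ} & monotone & $2$-connectivity, generators of third homology & ---\\
Sect.~\ref{sec:main} & monotone & sorting by adjacent swaps & yes\\
\hline
\end{tabular}
\medskip
\caption{Proofs that two agents have a doubly EF-$1$ allocation. The last column records whether a polynomial-time algorithm is given. The results of \citep{GY} and \citep{AJ} also cover other group sizes and balance the bundle sizes.}
\label{tab:compare}
\end{table}

The coloring approach treats the four valuations alike. We instead use the fact that they come in two pairs, and we label orderings of the items rather than bundles. There are three steps.
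\begin{itemize}
\item An ordering either can be cut into a doubly EF-$1$ allocation or has a \emph{type} in $\Z_4$. Reversing the ordering adds $2$ to the type.
\item Two orderings whose types differ by $2$ are at least three adjacent swaps apart.
\item No labeling of all orderings by $\Z_4$ has both of these properties.
\end{itemize}
In Sect.~\ref{sec:alg}, we turn this argument into a polynomial-time algorithm. Our proof does not go through the bound on the chromatic number of $\Gamma(m)$. For readers interested in that bound itself, Appendix~\ref{app:kneser} derives it directly from the Borsuk--Ulam theorem, in the sharper form due to \citet{AJ}. Nothing else in the paper depends on the appendix.

\subsection{Further Related Work}

\citet{KSV} connected EF-$1$ for two groups with colorings of generalized Kneser graphs. They showed that a conjecture of \citet{JA} would give an EF-$1$ allocation, with bundle sizes differing by at most one, for any two groups with five members in total. \citet{AJ} recently proved the conjecture, so their theorem implies Theorem~\ref{thm:main}. They show that the relevant neighborhood complex is $2$-connected, find generators of its third homology through a fractional relaxation and a rounding lemma, and prove that a $5$-coloring would send every generator to zero. For additive valuations, polynomial-time algorithms were given by \citet{Bu} and by \citet{GY}.

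Several of our ingredients are known. Proposition~\ref{prop:two} is the observation behind \citep[Theorem~4.4]{KSV} and \citep[Proposition~3.2]{Bu}, and we include its proof. Cutting a line of items at a threshold item comes from discrete cut-and-choose; see \citet{Bilo}. \citet{Goldberg} use a discrete moving-knife procedure to find a partition whose two sides are both EF-$1$ for one pair of valuations. Theorem~\ref{thm:orderings} is an analogue for orderings of the planar case of Tucker's lemma~\citep{Tucker}. Its proof counts a winding number, as is familiar from $3$-coloring problems such as that of \citet{Youngs}. The induction in that proof is the standard one for showing that reduced words of a permutation are related by commutation and braid moves~\citep{Matsumoto,Tits}. Our contribution is the labeling of orderings by types and the resulting proof.

\section{Preliminaries}

Let $M=\{1,\ldots,m\}$ be the set of items. A \emph{valuation} is a function $w:2^M\to\R_{\ge0}$, and it is \emph{monotone} if $w(S)\le w(T)$ whenever $S\subseteq T$. Agent $i\in\{1,2\}$ has a valuation $v_i$, and the allocator has a valuation $u_i$ on her behalf. An \emph{allocation} is an ordered partition $(A_1,A_2)$ of $M$, where empty bundles are allowed.

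\begin{definition}[Doubly envy-free up to one good]
A valuation $w$ \emph{rejects} a bundle $S$ if
\[
w(S)<w\bigl(M\setminus(S\cup B)\bigr)\qquad\text{for every $B\subseteq M$ with $|B|\le1$.}
\]
An allocation $(A_1,A_2)$ is \emph{doubly EF-$1$} if, for $i=1,2$, neither $v_i$ nor $u_i$ rejects $A_i$.
\end{definition}

This is the definition of \citep{Bu}: a bundle is rejected exactly when its holder envies the other bundle even after any one item is removed from it. We write
\[
(w_0,w_1,w_2,w_3)=(v_1,v_2,u_1,u_2),
\]
with indices in $\Z_4$. Thus $w_k$ and $w_{k+2}$ always judge the same agent's bundle.

An \emph{ordering} $\pi$ is a list containing each item once, and $\rev\pi$ is the same list read backwards. A \emph{swap} exchanges two adjacent items, so it changes the relative order of exactly one pair. We identify a segment of an ordering, possibly empty, with its set of items.

\section{Double Fairness with Monotone Valuations}\label{sec:main}

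In this section, we prove the theorem of \citet{Bu}.

\begin{theorem}\label{thm:main}
For two agents with monotone valuations $v_1,v_2,u_1,u_2$, there is a doubly EF-$1$ allocation.
\end{theorem}

Monotonicity enters only through the following proposition.

\begin{proposition}\label{prop:two}
If a monotone valuation $w$ rejects both $S$ and $T$ (possibly $S=T$), then at least two items lie outside $S\cup T$.
\end{proposition}
\begin{proof}
Suppose that $B=M\setminus(S\cup T)$ has at most one item. Since $M\setminus(S\cup B)\subseteq T$ and $w$ rejects $S$, we get $w(S)<w(T)$. By symmetry $w(T)<w(S)$, a contradiction.
\end{proof}

Next, we describe what can prevent an ordering from being cut fairly.

\begin{definition}[Type]
An ordering $\pi$ \emph{has type} $k\in\Z_4$ if it can be written as $\pi=L\,g\,R$, where $g$ is a single item, $w_k$ rejects the prefix $L$, and $w_{k+2}$ rejects the suffix $R$.
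\end{definition}

An ordering may have several types or none. By definition, $\pi$ has type $k$ if and only if $\rev\pi$ has type $k+2$.

\begin{lemma}\label{lem:cut}
If an ordering $\pi$ has no type, then some cut of $\pi$ into a prefix and a suffix gives a doubly EF-$1$ allocation.
\end{lemma}
\begin{proof}
If no valuation rejects any prefix, then $(\emptyset,M)$ is doubly EF-$1$. Otherwise, let $L$ be the longest prefix that some valuation rejects, say $w_k$. We have $L\ne M$ by Proposition~\ref{prop:two}, so we can write $\pi=L\,g\,R$. Give $R$ to the agent judged by $w_k$ and $w_{k+2}$, and give $L\cup\{g\}$ to the other agent.

No valuation rejects $L\cup\{g\}$, by the choice of $L$. The valuation $w_k$ does not reject $R$, by Proposition~\ref{prop:two}, since only $g$ lies outside $L\cup R$. Finally, $w_{k+2}$ does not reject $R$, since $\pi$ does not have type $k$.
\end{proof}

\begin{example}
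Let $m=3$. Let $v_1$ and $v_2$ count the items of a bundle that lie in $\{1,2\}$, let $u_1$ count those in $\{1,3\}$, and let $u_2$ count those in $\{2,3\}$. The orderings $312$, $321$, $213$, $123$ have types $0,1,2,3$, respectively, and $132$ has no type. Its longest rejected prefix is $\{1\}$, which is rejected by $u_2$. So agent $2$ receives $\{2\}$ and agent $1$ receives $\{1,3\}$.
\end{example}

\begin{lemma}\label{lem:far}
If $\pi$ has type $k$ and $\pi'$ has type $k+2$, then at least three swaps are needed to turn $\pi$ into $\pi'$.
\end{lemma}
\begin{proof}
Write $\pi=L\,g\,R$ and $\pi'=L'\,g'\,R'$, where $w_k$ rejects $L$ and $R'$, and $w_{k+2}$ rejects $R$ and $L'$. By Proposition~\ref{prop:two}, each of the sets
\[
X=M\setminus(R\cup L'),\qquad Y=M\setminus(L\cup R')
\]
has at least two items. In $\pi$, the items of $X$ are at or before $g$ and those of $Y$ are at or after $g$; in particular, $X\cap Y\subseteq\{g\}$. In $\pi'$, the items of $X$ are at or after $g'$ and those of $Y$ are at or before $g'$. Hence, for any distinct $x\in X$ and $y\in Y$, item $x$ precedes $y$ in $\pi$ and follows $y$ in $\pi'$. There are $|X||Y|-|X\cap Y|\ge3$ such pairs, and each requires its own swap.
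\end{proof}

The last ingredient is a statement about orderings alone. We prove it in Sect.~\ref{sec:orderings}.

\begin{theorem}\label{thm:orderings}
Give every ordering $\pi$ of $M$ a label $\lambda(\pi)\in\Z_4$ such that $\lambda(\rev\pi)=\lambda(\pi)+2$. Then two orderings that are at most two swaps apart have labels differing by $2$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $m\le1$, then no bundle is rejected, by Proposition~\ref{prop:two}. So let $m\ge2$. By Lemma~\ref{lem:cut}, it suffices to find an ordering with no type. Suppose that every ordering has one. For each pair $\{\pi,\rev\pi\}$, choose a type $k$ of $\pi$, and label $\pi$ by $k$ and $\rev\pi$ by $k+2$. Every ordering is now labeled by one of its types, so the two orderings given by Theorem~\ref{thm:orderings} contradict Lemma~\ref{lem:far}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:orderings}}\label{sec:orderings}

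Suppose that no such two orderings exist. Then each swap $\pi\to\pi'$ has a unique \emph{weight} in $\{-1,0,1\}$ that is congruent to $\lambda(\pi')-\lambda(\pi)$ modulo $4$. Undoing a swap negates its weight. The weight of a sequence of swaps is the sum of their weights; it is congruent modulo $4$ to the last label minus the first.

By our assumption, two consecutive swaps cannot have total weight $\pm2$. So a sequence of four or six swaps has weight between $-3$ and $3$. If it returns to its starting point, its weight is also divisible by $4$. Therefore,
\begin{equation}\label{eq:closed}
\text{every closed sequence of four or six swaps has weight $0$.}
\end{equation}

Let $\iota=1\,2\cdots m$. A \emph{sorting} of $\pi$ is a sequence of swaps from $\pi$ to $\iota$, each of which replaces some $ba$ by $ab$ with $a<b$. Each such swap removes exactly one inversion (a pair of items in decreasing order), and every ordering has a sorting.

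\begin{proposition}\label{prop:sort}
All sortings of an ordering $\pi$ have the same weight.
\end{proposition}
\begin{proof}
We use induction on the number of inversions. The only sorting of $\iota$ is the empty one. Let $W_1$ and $W_2$ be sortings of $\pi\ne\iota$, whose first swaps lead to $\pi_1$ and $\pi_2$. If $\pi_1=\pi_2$, the induction hypothesis applies directly.

Otherwise, we continue from $\pi_1$ and $\pi_2$ to a common ordering $\sigma$. If the two first swaps use disjoint positions, we follow each by the other. If they overlap, they act on a block $cba$ with $a<b<c$, and we use the routes
\[
cba\to bca\to bac\to abc
\qquad\text{and}\qquad
cba\to cab\to acb\to abc .
\]
Let $W_i'$ be the sorting that takes the route from $\pi$ through $\pi_i$ to $\sigma$, and then follows one fixed sorting of $\sigma$. The two routes have equal weight, by \eqref{eq:closed} applied to one route followed by the other backwards. So $W_1'$ and $W_2'$ have equal weight. By the induction hypothesis for $\pi_i$, so do $W_i$ and $W_i'$.
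\end{proof}

Now take a sorting $\rev\iota=\rho_0\to\rho_1\to\cdots\to\rho_N=\iota$, and let $h$ be its weight. Then $h\equiv\lambda(\iota)-\lambda(\rev\iota)\equiv2\pmod4$. The sequence
\[
\rev\iota=\rev{\rho_N}\to\cdots\to\rev{\rho_1}\to\rev{\rho_0}=\iota
\]
is also a sorting: if $\rho_t\to\rho_{t+1}$ replaces $ba$ by $ab$, then so does $\rev{\rho_{t+1}}\to\rev{\rho_t}$. Reversing the orderings adds $2$ to every label, which changes no weight, and traversing the sequence backwards negates every weight. So this sorting has weight $-h$. Proposition~\ref{prop:sort} gives $h=0$, which contradicts $h\equiv2\pmod4$. \qed

\section{Computing a Doubly EF-1 Allocation}\label{sec:alg}

In this section, we follow the induction above to find an ordering with no type. A \emph{value query} returns $w_k(S)$ for a chosen $k$ and $S$.

\begin{theorem}\label{thm:alg}
For two agents with monotone valuations, a doubly EF-$1$ allocation can be computed in polynomial time with $O(m^6)$ value queries.
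\end{theorem}
\begin{proof}
Assume $m\ge2$. Testing whether a bundle is rejected takes $O(m)$ queries, so the types of an ordering can be listed with $O(m^2)$ queries. As soon as we meet an ordering with no type, we stop and apply Lemma~\ref{lem:cut}. By Lemma~\ref{lem:far} with $\pi'=\pi$, an ordering has at most one even type and at most one odd type. Label it by its even type if it has one, and by its odd type otherwise. Then $\lambda(\rev\pi)=\lambda(\pi)+2$ wherever $\lambda$ is defined. By Lemma~\ref{lem:far}, the weights are well defined and satisfy \eqref{eq:closed} on the labeled orderings.

We maintain two sortings $W_1,W_2$ of a common ordering that have different weights. We start with the two sortings of $\rev\iota$ from Sect.~\ref{sec:orderings}, of weights $h\neq0$ and $-h$. In each round, if $W_1$ and $W_2$ have the same first swap, we delete it from both. Otherwise, we construct and label the sortings $W_1'$ and $W_2'$ of Proposition~\ref{prop:sort}. These have equal weight, so $W_i$ and $W_i'$ have different weights for some $i$. We keep this pair and delete its common first swap.

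Each round labels $O(m^2)$ orderings and removes one inversion from the common starting ordering. Since $\iota$ has only one sorting, we must meet an ordering with no type within $\binom m2$ rounds.
\end{proof}

\section{Conclusion and Future Work}

We have shown that the existence of doubly EF-$1$ allocations for two agents follows from one observation about monotone valuations and one fact about sorting. The argument depends on the pairing of the four valuations, and it does not control the bundle sizes. In particular, Theorem~\ref{thm:alg} does not answer the question of \citet{AJ} on computing balanced EF-$1$ allocations for five valuations. It would be interesting to know whether that setting has an equally elementary treatment. We have also made no attempt to minimize the number of queries.

\appendix

\section{The Chromatic Bounds}\label{app:kneser}

The generalized Kneser graph $\K(2k,k,1)$ has the $k$-subsets of $\{1,\ldots,2k\}$ as vertices, and two are adjacent if they share at most one element. The graph $\Gamma(m)$ has all subsets of $\{1,\ldots,m\}$ as vertices, and $A,B$ are adjacent if $|A\cap B|\le1$ and $|A\cup B|\ge m-1$. \citet[Theorem~3.5]{Bu} proved that $\chi(\Gamma(m))\ge5$ for $m\ge3$. We give a short proof of the following stronger bound.

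\begin{theorem}[\citet{AJ}]
We have $\chi(\K(2k,k,1))\ge6$ for $k\ge2$. Consequently, $\chi(\Gamma(m))\ge6$ for $m\ge3$.
\end{theorem}

The use of the hypersimplex and the final count of ten pairs both have counterparts in \citep[Sect.~3]{AJ}. We replace their homology computation by the Borsuk--Ulam theorem \citep[Theorem~2.1.1]{Matousek}: \emph{every continuous map $f:S^d\to\R^d$ with $f(-x)=-f(x)$ has a zero.}

\begin{proof}
The second claim follows from the first. Indeed, $\K(2k,k,1)$ is a subgraph of $\Gamma(2k)$, and deleting the element $2k$ maps its edges to edges of $\Gamma(2k-1)$. Also, $\K(4,2,1)$ is a clique on six vertices. So let $k\ge3$, and suppose that $\kappa$ is a proper $5$-coloring of $\K(2k,k,1)$.

Consider the hypersimplex $P=\{y\in[-1,1]^{2k}:\sum_jy_j=0\}$. Its vertices are the sign vectors of the $k$-sets, negation corresponds to taking the complement $A\mapsto A^c$, and radial projection identifies $\partial P$ with $S^{2k-2}$. We first find a face $F$ of dimension at most $4$ such that the same colors occur on the vertices of $F$ and of $-F$.

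Let $H\subset\R^5$ be the subspace of vectors with coordinate sum $0$, let $e_1,\ldots,e_5$ be the standard basis of $\R^5$, and let $z_5,\ldots,z_{2k-2}$ be a basis of $\R^{2k-6}$. We define $f:\partial P\to H\oplus\R^{2k-6}\cong\R^{2k-2}$ at the barycenter of each proper face $F$ as follows.
\begin{itemize}
\item If $\dim F\le4$, its value is the average of $e_{\kappa(A)}-e_{\kappa(A^c)}$ over the vertices $A$ of $F$.
\item If $\dim F\ge5$, its value is $\pm z_{\dim F}$, with opposite signs for $F$ and $-F$.
\end{itemize}
Extend $f$ linearly over the barycentric subdivision. Then $f(-x)=-f(x)$, so $f$ has a zero. This zero is a convex combination, with positive coefficients, of the barycenters of a chain of faces. These faces have distinct dimensions, so no term $\pm z_d$ can cancel, and all of them have dimension at most $4$. Let $F$ be the largest. Then $\sum_A\mu_A(e_{\kappa(A)}-e_{\kappa(A^c)})=0$, where $A$ ranges over the vertices of $F$ and every $\mu_A$ is positive. Hence the same colors occur on $F$ and on $-F$.

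The vertices of $F$ are the sets $I\cup S$, where $I$ is fixed and $S$ ranges over the $\ell$-subsets of a set $D$ disjoint from $I$, with $|D|\le5$. Replacing $F$ by $-F$ if necessary, we may assume $\ell\le2$. Put $\varphi(S)=\kappa(I\cup S)$ and $\psi(S)=\kappa((I\cup S)^c)$, so that $\varphi$ and $\psi$ use the same colors. Since $\kappa$ is proper,
\[
\varphi(S)=\psi(T)\quad\Longrightarrow\quad |S\setminus T|=|(I\cup S)\cap(I\cup T)^c|\ge2 .
\]
It follows that $\ell=2$, that $|D|\in\{4,5\}$, and that $\varphi(S)=\psi(T)$ only for disjoint pairs $S,T$.

If $|D|=4$, each pair $T$ is disjoint from only one pair $S$. So $\varphi$ gives distinct colors to all six pairs, a contradiction.

If $|D|=5$, consider a color that $\varphi$ uses $a\ge1$ times and $\psi$ uses $b\ge1$ times. One pair is disjoint from three others, and two distinct pairs are both disjoint from at most one. So one of $a,b$ equals $1$ and the other is at most $3$. The values $a+b$ sum to $20$ over at most five colors, so all five colors occur and each has $\{a,b\}=\{1,3\}$. But then the five odd numbers $a$ sum to $10$, a contradiction.
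\end{proof}

\end{document}
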